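\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}

\title{The singular Cucker-Smale equation: a short proof of existence of measure-valued solutions and of weak-atomic uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kinetic Cucker-Smale equation describes a large population of agents that align their velocities. For the communication weight $\psi(s)=s^{-\alpha}$, $0<\alpha<\frac12$, Mucha and Peszek proved that every compactly supported initial measure generates a global weak solution, and that a finite sum of Dirac masses generates only one, which remains atomic. We give a short, self-contained proof of this theorem. Both parts follow from one estimate: a uniform $L^2$ bound on the acceleration of each individual trajectory. Existence then takes a single passage to the limit on a compact set of paths. Atomicity and uniqueness come together from one comparison of independently chosen trajectories. The uniqueness proof needs no assumption on the local propagation of the support.
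\end{abstract}

\section{Introduction}\label{intro}

Birds in a flock and fish in a school adjust their velocities to those of their neighbours. Cucker and Smale \cite{CS} modelled this by the system
\begin{equation}\label{cs}
\dot x_i=v_i,\qquad \dot v_i=\sum_{j=1}^N m_j\,\psi(|x_j-x_i|)(v_j-v_i),
\end{equation}
for $N$ agents with masses $m_i$, positions $x_i\in\R^d$ and velocities $v_i\in\R^d$. A large population is described instead by a measure $f_t$ on the phase space $\R^{2d}$, which solves
\begin{equation}\label{kin}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+{\rm div}_v[F(f)f]=0,\\
F(f_t)(x,v)=\int_{\R^{2d}}\psi(|y-x|)(w-v)\,df_t(y,w).
\end{gathered}
\end{equation}
For regular communication weights $\psi$, the passage from \eqref{cs} to \eqref{kin} is well understood, see \cite{HL}. We are concerned with the singular weight
\begin{equation}\label{psi}
\psi(s)=s^{-\alpha},\qquad s>0.
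\end{equation}

Let us recall what is known in this case. Peszek showed that for $\alpha<1$ particles can collide and stick together \cite{P14}, and that for $\alpha<\frac12$ system \eqref{cs} nevertheless has a unique solution with absolutely continuous velocities \cite{P15}. Carrillo, Choi and Hauray \cite{CCH} obtained local well-posedness of \eqref{kin} in a class of densities. Mucha and Peszek \cite{MP} then proved, for $\alpha<\frac12$, global existence for measure data and \emph{weak-atomic uniqueness}: a weak solution that starts from finitely many atoms is the one given by \eqref{cs}. Their argument is also the one outlined in the survey \cite{MMPZ}, and we know of no other that works in every dimension. The range $\alpha<1$ was later treated by Choi and Zhang \cite{CZ} for $d=1$, and by Peszek and Poyato \cite{PP} for a matrix-valued weight. Both papers use a reduction to a first order equation, which is not available for the scalar weight \eqref{psi} when $d\ge2$.

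\subsection{Main goal -- a proof through individual trajectories}

Our aim is a simpler proof of the full theorem of \cite{MP}. The basic estimate of that paper bounds the mass-weighted average $\sum_im_i\|\dot v_i\|_{L^p}^p$. We bound $\|\dot v\|_{L^2}$ for each trajectory, however little mass it carries, and we regard a solution as a measure on trajectories. This shortens both halves of the proof.

-- \emph{Existence.} All approximate trajectories lie in one compact set of paths. On that set the singular interaction, integrated in time, is a uniform limit of continuous functionals. So it passes to the limit just as a regular interaction would. The two-parameter truncation and the splitting of the time interval in \cite[Section 4]{MP} are not needed.

-- \emph{Weak-atomic uniqueness.} Given two solutions, we draw one trajectory from each, independently, starting at the same atom. The singular interaction inside the atom then has a good sign, and the two trajectories must coincide. Two independent random paths can coincide only if they are deterministic, so the solutions are both equal and atomic. This replaces the two cone lemmas, the auxiliary ODE and the time-weighted functional of \cite[Section 5]{MP}, as well as the separate uniqueness theorem for \eqref{cs}.

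Several ingredients are borrowed. Lemma \ref{interp} is a version of the interpolation inequality used in \cite{P15,MP}, which goes back to \cite{KP}. The linear separation of colliding particles, the resulting factor $t^{-\alpha}$, and the symmetrization inside a cluster also appear in \cite{P15,MP}. Compactness on path space is standard for mean-field limits \cite{Sz}, and the conditionally independent coupling is the device of Yamada and Watanabe \cite{YW}. To decompose an arbitrary solution into trajectories we use Ambrosio's superposition principle \cite{AC,AGS}. It has been applied to the Vlasov-Poisson system in \cite{ACF} and to other alignment problems in \cite{FK,Sh}. What we add is the pathwise bound of Proposition \ref{key} and the two arguments built on it. All the auxiliary statements, including the superposition principle, are proved below.

Section \ref{prelim} fixes the notation and the notion of solution. Section \ref{main} states the theorem and the key estimate. Existence is proved in Section \ref{exist} and uniqueness in Section \ref{uniq}. Appendix \ref{app} contains the proofs of the three auxiliary statements.

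\section{Preliminaries and notation}\label{prelim}

Points of $\R^{2d}$, and paths in $\R^{2d}$, are written $z=(x,v)$ and $\zeta=(y,w)$. The closed ball with centre $z_0$ and radius $r$ is $B(z_0,r)$, and $B(r)=B(0,r)$. We write $\mathcal M_+$ for the finite nonnegative Radon measures on $\R^{2d}$ and $\|\cdot\|_p$ for the norm of $L^p(0,T)$. Measurability of maps into dual spaces is meant in the weak-$*$ sense. We put $\psi(0)=0$ (see Remark \ref{zero}) and
\[
K(z):=\psi(|x|)\,v,\qquad\text{so that}\qquad F(f_t)(z)=\int K(\zeta-z)\,df_t(\zeta).
\]

\subsection{Measures on paths}

Let $\Gamma=C([0,T];\R^{2d})$, with the uniform norm. The \emph{marginal at time $t$} of a Borel probability measure $P$ on $\Gamma$ is its image under $z\mapsto z(t)$. Define
\begin{align*}
\Gamma_R&:=\{z\in\Gamma:\ z\text{ is absolutely continuous},\ \dot x=v,\ |z|\le R\text{ on }[0,T]\},\\
\Gamma_{R,M}&:=\{z\in\Gamma_R:\ \|\dot v\|_2\le M\}.
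\end{align*}
By the Cauchy-Schwarz inequality, every $z\in\Gamma_{R,M}$ satisfies
\begin{equation}\label{mod}
|z(t)-z(s)|\le R|t-s|+M|t-s|^{1/2},\qquad |x(t)-x(0)-tv(0)|\le Mt^{3/2}.
\end{equation}
The set $\Gamma_{R,M}$ is closed, since balls in $L^2$ are weakly compact. Hence it is compact by the Arzel\`a-Ascoli theorem.

The following standard fact about the linear continuity equation (see \cite[Section 3]{AC}, \cite[Section 8.2]{AGS}) is used only for uniqueness.

\begin{prop}[Superposition principle]\label{super}
Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous family of probability measures supported in $B(R)$. Let $b$ be a Borel vector field such that $\int_0^T\!\int|b_t|\,d\mu_t\,dt<\infty$ and $\partial_t\mu+{\rm div}(b\mu)=0$ in distributions on $(0,T)\times\R^{2d}$. Then the $\mu_t$ are the marginals of a probability measure on $\Gamma$ that is concentrated on absolutely continuous solutions of $\dot z(t)=b_t(z(t))$.
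\end{prop}

\subsection{Measure-valued solutions to the kinetic equation}

We use the notion of solution from \cite{MP}.

\begin{defi}\label{weakdef}
Let $T>0$ and let $f_0\in\mathcal M_+$ have compact support. A \emph{weak solution} of \eqref{kin} with datum $f_0$ is a family $f=(f_t)$ with the following properties, for some $R>0$ and $p>1$.
\begin{enumerate}
\item $f\in L^\infty(0,T;\mathcal M_+)$ and $\partial_tf\in L^p(0,T;(C^1_b(B(R)))^*)$.
\item $\supp f_t\subset B(R)$ for $0<t\le T$.
\item For every $\phi\in C^1([0,T)\times\R^{2d})$ that vanishes for $t$ near $T$ and has bounded, Lipschitz first derivatives,
\begin{equation}\label{weak}
\int\phi(0,\cdot)\,df_0+\int_0^T\!\!\int\big[\partial_t\phi+v\cdot\nabla_x\phi+F(f_t)\cdot\nabla_v\phi\big]\,df_t\,dt=0.
\end{equation}
\item $\int_0^T\!\iint|K(\zeta-z)|\,df_t(z)\,df_t(\zeta)\,dt<\infty$.
\item If $0<r_1<r_2$ and $\supp f_0\cap B(z_0,r_2)\subset B(z_0,r_1)$, then for some $T^*\in(0,T]$
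\[
\supp f_t\cap B\Big(z_0,\frac{3r_2+r_1}4\Big)\subset B\Big(z_0,\frac{r_1+r_2}2\Big),\qquad 0\le t\le T^*.
\]
\end{enumerate}
\end{defi}

\begin{rem}\label{cont}
Taking $\phi=\chi(t)g(z)$ in \eqref{weak}, with $g\in C_c^\infty$, shows that $\int g\,df_t$ agrees a.e.\ with a continuous function of $t$ that starts at $\int g\,df_0$. Let $g$ run through a countable dense family. Since masses and supports are bounded, a change on a null set of times makes $f$ weakly continuous on $[0,T]$, with initial value $f_0$. We always use this representative. The choice $g=1$ shows that its mass $m$ is constant.

The case $m=0$ is trivial. Otherwise, pushing $f/m$ forward by $z\mapsto m^{-1/\alpha}z$ gives a bijection onto solutions of mass one, because $K$ is homogeneous of degree $1-\alpha$. In the proofs we therefore take $m=1$.
\end{rem}

\begin{rem}\label{zero}
In \cite{MP} one has $\psi(0)=\infty$ and $K(0)=0$. This changes $K(\zeta-z)$ only on the set $E=\{x=y,\ v\ne w\}$, and point 4 then also requires $E$ to be $df_t\,df_t\,dt$-null. That requirement is automatic. Every solution in our sense is the family of marginals of a measure on $\Gamma_R$ (Section \ref{uniq}, Step 1). For $z,\zeta\in\Gamma_R$, the times at which $(z(t),\zeta(t))\in E$ are isolated zeros of $x-y$, so there are at most countably many. By Fubini's theorem $E$ is null, and the two conventions give the same solutions.
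\end{rem}

\section{Main result}\label{main}

We prove \cite[Theorem 3.1]{MP} in the following, slightly stronger, form.

\begin{theo}\label{thm}
Let $d\ge1$, $0<\alpha<\frac12$ and $T>0$. For every compactly supported $f_0\in\mathcal M_+$, equation \eqref{kin} has a weak solution in the sense of Definition \ref{weakdef}, with $p=2$. If
\[
f_0=\sum_{i=1}^Nm_i\,\delta_{x_{0,i}}\otimes\delta_{v_{0,i}},
\]
then the solution is unique, even among families that satisfy only points 1--4. It is given by
\begin{equation}\label{atomic}
f_t=\sum_{i=1}^Nm_i\,\delta_{x_i(t)}\otimes\delta_{v_i(t)},
\end{equation}
where the curves $(x_i,v_i)\in W^{1,2}(0,T)$ solve \eqref{cs}.
\end{theo}

The proof rests on two estimates. The first concerns a single path, and it is the reason for the restriction $\alpha<\frac12$.

\begin{lem}\label{interp}
If $0<\beta<\frac12$ and $z\in\Gamma_R$, then
\[
\int_{\{t:\,x(t)\ne0\}}\frac{|v|^2}{|x|^{2\beta}}\,dt\le\frac{R^{1-2\beta}}{1-2\beta}\big(2R+\|\dot v\|_1\big).
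\]
\end{lem}

If $z,\zeta\in\Gamma_R$, then $\zeta-z\in\Gamma_{2R}$, and the lemma with $\beta=\alpha$ gives
\begin{equation}\label{pair}
\|K(\zeta-z)\|_2^2\le C(\alpha,R)\big(1+\|\dot v\|_1+\|\dot w\|_1\big).
\end{equation}
The left-hand side is quadratic in the force, while the right-hand side is linear in the accelerations. So the estimate closes on itself, and it does so for each path.

\begin{prop}\label{key}
Let $0<\alpha<\frac12$ and let $P$ be a probability measure concentrated on $\Gamma_R$, with $\int\|\dot v\|_1\,dP(z)<\infty$. Suppose that for $P$-a.e.\ $z$
\begin{equation}\label{sub}
|\dot v(t)|\le\int|K(\zeta(t)-z(t))|\,dP(\zeta)\qquad\text{for a.e. }t.
\end{equation}
Then $P$ is concentrated on $\Gamma_{R,M}$, where $M$ depends only on $\alpha$, $R$ and $T$.
\end{prop}

Each of the two proofs takes a few lines, see Appendix \ref{app}. We apply the proposition to regularized particle systems in Section \ref{exist}, and to arbitrary weak solutions in Section \ref{uniq}.

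\section{Proof of Theorem \ref{thm} (existence)}\label{exist}

{\bf Step 1. Approximation.} Let $\supp f_0\subset B(R_0)$. Choose finitely supported probability measures $f_0^n$ on $B(R_0)$ that converge weakly to $f_0$. The weight
\[
\psi_n(s):=\min\{\psi(s),\,n^{1+\alpha}s\}
\]
is bounded and Lipschitz, satisfies $0\le\psi_n\le\psi$, and equals $\psi$ for $s\ge1/n$. Put $K_n(z):=\psi_n(|x|)v$.

Solve \eqref{cs} with the weight $\psi_n$, taking the masses $m_i^n$ and the initial points from $f_0^n$. Call the trajectories $z_i^n$. The largest speed does not increase, because $v_i\cdot(v_j-v_i)\le0$ whenever $|v_i|\ge|v_j|$. Thus the solution is global and $z_i^n\in\Gamma_R$ with $R=R_0(T+2)$.

Since $|K_n|\le|K|$, Proposition \ref{key} applies to $P_n:=\sum_im_i^n\delta_{z_i^n}$. All the $P_n$ are therefore carried by one compact set $\Gamma_{R,M}$. Along a subsequence they converge weakly to a probability measure $P$ on $\Gamma_{R,M}$, and then $P_n\otimes P_n$ converges weakly to $P\otimes P$. The marginal of $P$ at time $0$ is $f_0$. We define $f_t$ as its marginal at time $t$. Point 2 of Definition \ref{weakdef} is clear. Integrating \eqref{pair} against $P\otimes P$ gives
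\begin{equation}\label{L2}
\int_0^T\!\!\iint|K(\zeta-z)|^2\,df_t(z)\,df_t(\zeta)\,dt<\infty,
\end{equation}
which implies point 4.

\medskip
{\bf Step 2. Passage to the limit.} Fix $\beta\in(\alpha,\frac12)$. For $x\ne0$ we have $|K(z)-K_n(z)|\le n^{\alpha-\beta}|x|^{-\beta}|v|$, and for $x=0$ both kernels vanish. By Lemma \ref{interp},
\begin{equation}\label{unif}
\sup_{z,\zeta\in\Gamma_{R,M}}\|(K-K_n)(\zeta-z)\|_2\le Cn^{\alpha-\beta}\longrightarrow0.
\end{equation}
Given a test function $\phi$, define a continuous function on $\Gamma_{R,M}\times\Gamma_{R,M}$ by
\[
\Phi_n(z,\zeta):=\phi(0,z(0))+\int_0^T\big[\partial_t\phi+v\cdot\nabla_x\phi+K_n(\zeta-z)\cdot\nabla_v\phi\big]\,dt,
\]
where the derivatives of $\phi$ are evaluated at $(t,z(t))$. Define $\Phi$ in the same way, with $K$ in place of $K_n$. By \eqref{unif}, $\Phi_n\to\Phi$ uniformly, so $\Phi$ is continuous too. The chain rule along $z_i^n$ gives $\int\Phi_n(z_i^n,\zeta)\,dP_n(\zeta)=0$. Hence
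\[
\iint\Phi\,dP\,dP=\lim_{n\to\infty}\iint\Phi_n\,dP_n\,dP_n=0.
\]
By \eqref{L2} and Fubini's theorem this is \eqref{weak}, so point 3 holds.

\medskip
{\bf Step 3. Points 1 and 5.} By \eqref{weak}, $\partial_tf$ is the functional $g\mapsto\int(v\cdot\nabla_xg+F(f_t)\cdot\nabla_vg)\,df_t$. Its norm on $C^1_b(B(R))$ is at most $R+\iint|K(\zeta-z)|\,df_t\,df_t$, which lies in $L^2(0,T)$ by \eqref{L2}. As each $f_t$ has mass one, point 1 holds with $p=2$.

By \eqref{mod}, every point of $\supp f_t$ is within distance $Rt+M\sqrt t$ of a point of $\supp f_0$. In the setting of point 5, choose $T^*>0$ so that this distance is less than $(r_2-r_1)/4$ for $t\le T^*$. If the first point lies in $B(z_0,\frac{3r_2+r_1}4)$, then the second lies in $B(z_0,r_2)$, and hence in $B(z_0,r_1)$. So the first lies in $B(z_0,\frac{r_1+r_2}2)$. This proves point 5. \qed

\section{Proof of Theorem \ref{thm} (weak-atomic uniqueness)}\label{uniq}

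Let $f$ and $\bar f$ satisfy points 1--4 of Definition \ref{weakdef} with the same finitely supported datum $f_0$. We may take the same $R$ for both.

\medskip
{\bf Step 1. Decomposition into trajectories.} By point 4, the field $b_t=(v,F(f_t))$ is defined a.e.\ and integrable with respect to $df_t\,dt$. Proposition \ref{super} gives a measure $P$ with marginals $f_t$ such that $P$-a.e.\ path is absolutely continuous and solves
\begin{equation}\label{lagr}
\dot x(t)=v(t),\qquad\dot v(t)=\int K(\zeta(t)-z(t))\,dP(\zeta)\qquad\text{for a.e. }t.
\end{equation}
Almost every path lies in $B(R)$ at all rational times, and so belongs to $\Gamma_R$. Point 4 also gives $\int\|\dot v\|_1\,dP<\infty$. By Proposition \ref{key}, $P$ is concentrated on $\Gamma_{R,M}$. In the same way $\bar f$ gives a measure $\bar P$ on $\Gamma_{R,M}$.

\medskip
{\bf Step 2. Comparison for a short time.}

\begin{lem}\label{local}
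Suppose that $s\in[0,T)$ and that $f_s=\bar f_s$ has finite support. Then there is $\tau>0$ such that, for $P\otimes\bar P$-a.e.\ $(z,\bar z)$, the equality $z(s)=\bar z(s)$ implies $z=\bar z$ on $[s,s+\tau]$.
\end{lem}

\begin{proof}
Restrict the paths to $[s,T]$ and shift time so that $s=0$. Write $f_0=\sum_im_i\delta_{z_{0,i}}$, with $m_i>0$ and distinct points $z_{0,i}$. Let $P_i$ and $\bar P_i$ be $P$ and $\bar P$ conditioned on $\{z(0)=z_{0,i}\}$, and put
\[
\Pi_i:=P_i\otimes\bar P_i,\qquad D:=\max_i\sup_{0\le t\le\tau}\|v(t)-\bar v(t)\|_{L^2(\Pi_i)}\le2R.
\]
By Minkowski's inequality,
\begin{equation}\label{pos}
\|x(t)-\bar x(t)\|_{L^2(\Pi_i)}\le tD,\qquad0\le t\le\tau.
\end{equation}
Since paths are continuous, it suffices to show that $D=0$ for small $\tau$.

We have $P=\sum_jm_jP_j$ and $\bar P=\sum_jm_j\bar P_j$, so \eqref{lagr} yields
\begin{equation}\label{energy}
\frac12\|v(t)-\bar v(t)\|^2_{L^2(\Pi_i)}=\sum_jm_j\int_0^tI_{ij}(\sigma)\,d\sigma,
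\end{equation}
where, with all paths evaluated at the same time,
\[
I_{ij}:=\iint(v-\bar v)\cdot\big[K(\zeta-z)-K(\bar\zeta-\bar z)\big]\,d\Pi_i(z,\bar z)\,d\Pi_j(\zeta,\bar\zeta).
\]
The integrals in \eqref{energy} converge absolutely by \eqref{pair}.

\emph{The case $j=i$.} Because $\Pi_i$ is a product, $\Pi_i\otimes\Pi_i$ is invariant under the exchange $z\leftrightarrow\zeta$ alone, and under $\bar z\leftrightarrow\bar\zeta$ alone. Symmetrize the term containing $K(\zeta-z)$ by the first exchange, and the other term by the second. Since $K$ is odd, for a.e.\ time
\[
I_{ii}=-\frac12\iint\big[\psi(|x-y|)|v-w|^2+\psi(|\bar x-\bar y|)|\bar v-\bar w|^2\big]\,d\Pi_i\,d\Pi_i\le0.
\]

\emph{The case $j\ne i$.} If $z,\zeta\in\Gamma_{R,M}$ start at $z_{0,i}$ and $z_{0,j}$, then by \eqref{mod}
\[
|x(t)-y(t)|\ge|x_{0,i}-x_{0,j}+t(v_{0,i}-v_{0,j})|-2Mt^{3/2}.
\]
Either the initial positions differ, or they agree and the initial velocities differ. There are finitely many pairs $(i,j)$, so we can fix $c,\tau_0>0$ such that in all cases $|x(t)-y(t)|\ge ct$ on $[0,\tau_0]$. The same bound holds for $\bar x-\bar y$. For $0<t\le\tau\le\tau_0$, the mean value theorem now gives
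\begin{align*}
|K(\zeta-z)-K(\bar\zeta-\bar z)|\le{}&(ct)^{-\alpha}\big(|v-\bar v|+|w-\bar w|\big)\\
&+2R\alpha(ct)^{-1-\alpha}\big(|x-\bar x|+|y-\bar y|\big).
\end{align*}
By \eqref{pos} and the Cauchy-Schwarz inequality, $I_{ij}(t)\le Ct^{-\alpha}D^2$, with $C$ independent of $\tau$.

Inserting both cases into \eqref{energy}, we get $D^2\le\frac{2C}{1-\alpha}\tau^{1-\alpha}D^2$. Hence $D=0$ for small $\tau$.
\end{proof}

{\bf Step 3. Atomicity and continuation.} Let $m_i$, $P_i$, $\bar P_i$ and $\Pi_i$ be defined as above for the original datum $f_0$. Let $s\in[0,T]$ be the largest time such that, for every $i$,
\[
z=\bar z\ \text{ on }[0,s]\qquad\text{for }\Pi_i\text{-a.e. }(z,\bar z).
\]
A largest such time exists because paths are continuous. Since $\Pi_i$ is a product, Fubini's theorem provides one path $z_i\in\Gamma_{R,M}$ such that $P_i$-a.e.\ path equals $z_i$ on $[0,s]$. Then so does $\bar P_i$-a.e.\ path. Therefore
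\[
f_t=\bar f_t=\sum_im_i\delta_{z_i(t)},\qquad0\le t\le s.
\]
If $s<T$, then Lemma \ref{local} applies at time $s$, whether or not some of the points $z_i(s)$ coincide. As $\Pi_i\le m_i^{-2}P\otimes\bar P$, its conclusion contradicts the maximality of $s$.

Thus $s=T$. We have shown that $f=\bar f$, that \eqref{atomic} holds, and that $P=\sum_im_i\delta_{z_i}$. For this $P$, equation \eqref{lagr} is the particle system \eqref{cs}. The proof of Theorem \ref{thm} is complete. \qed

\begin{rem}
Step 1 does not use that $f_0$ is atomic. Together with Step 3 of Section \ref{exist}, it shows that point 5 of Definition \ref{weakdef} follows from points 1--4, and that it holds starting from any time $s<T$. In \cite{MP} this property is part of the definition, and the question whether it holds for a wider class of weak solutions is left aside.
\end{rem}

\appendix
\section{Appendix}\label{app}

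\begin{proof}[Proof of Lemma \ref{interp}]
For $\ve>0$ put $h=(\ve+|x|^2)^{-\beta}$. Then $h|x|\le R^{1-2\beta}$, and for a.e.\ $t$
\[
\frac d{dt}(h\,x\cdot v)=h|v|^2-2\beta h\frac{(x\cdot v)^2}{\ve+|x|^2}+h\,x\cdot\dot v\ge(1-2\beta)h|v|^2-R^{1-2\beta}|\dot v|.
\]
Integrating, and using $|h\,x\cdot v|\le R^{2-2\beta}$ at the endpoints, we obtain
\[
(1-2\beta)\int_0^Th|v|^2\,dt\le R^{1-2\beta}\big(2R+\|\dot v\|_1\big).
\]
Let $\ve\downarrow0$ and apply monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $a(z):=\|\dot v\|_1$ and $A:=\int a\,dP$. Both are finite by assumption. By the Cauchy-Schwarz inequality, \eqref{sub} and \eqref{pair}, for $P$-a.e.\ $z$
\begin{equation}\label{close}
\frac{a(z)^2}T\le\|\dot v\|_2^2\le\int\|K(\zeta-z)\|_2^2\,dP(\zeta)\le C\big(1+a(z)+A\big).
\end{equation}
Integrating in $z$ gives $A^2\le\int a^2\,dP\le CT(1+2A)$, which bounds $A$ in terms of $\alpha$, $R$ and $T$. The two ends of \eqref{close} now form a quadratic inequality for $a(z)$, which bounds $a(z)$ in terms of the same quantities. So the right-hand side of \eqref{close} is at most a constant $M(\alpha,R,T)^2$, and $\|\dot v\|_2\le M$.
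\end{proof}

For completeness we finish with Ambrosio's proof of the superposition principle, following \cite{AC,AGS}.

\begin{proof}[Proof of Proposition \ref{super}]
For $0<\ve\le1$, let $\eta_\ve$ be the probability density proportional to $\exp(-\sqrt{1+|z|^2/\ve^2})$. Put
\[
\mu_t^\ve:=\eta_\ve*\mu_t,\qquad b_t^\ve:=\frac{\eta_\ve*(b_t\mu_t)}{\mu_t^\ve},\qquad\text{so that}\qquad\partial_t\mu^\ve+{\rm div}(b^\ve\mu^\ve)=0.
\]
Since $|\nabla\eta_\ve|\le\eta_\ve/\ve$, we have $\eta_\ve(z-\zeta)\le e^{2R/\ve}\mu_t^\ve(z)$ for $\zeta\in B(R)$. Thus $|b_t^\ve|+|\nabla b_t^\ve|\le C_\ve\int|b_t|\,d\mu_t$, which is integrable in $t$. By the classical method of characteristics, $b^\ve$ has a global flow, and this flow carries $\mu_0^\ve$ to $\mu_t^\ve$. Let $P^\ve$ be the law of its trajectory when the initial point has law $\mu_0^\ve$.

By de la Vall\'ee Poussin's criterion, there is a convex, nondecreasing, superlinear $\Theta\ge0$ with $\int_0^T\!\int\Theta(|b_t|)\,d\mu_t\,dt<\infty$. As $b_t^\ve(z)$ is an average of values of $b_t$, Jensen's inequality gives
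\[
\int\!\!\int_0^T\Theta(|\dot z|)\,dt\,dP^\ve=\int_0^T\!\!\int\Theta(|b_t^\ve|)\,d\mu_t^\ve\,dt\le\int_0^T\!\!\int\Theta(|b_t|)\,d\mu_t\,dt.
\]
Also $\int|z(0)|\,dP^\ve$ is bounded. Absolutely continuous paths with $|z(0)|+\int_0^T\Theta(|\dot z|)\,dt\le L$ form a relatively compact subset of $\Gamma$, so the $P^\ve$ are tight. Let $P$ be a weak limit along a sequence $\ve\to0$. Its marginals are $\mu_t$.

For a vector field $u$, put $\|u\|:=\int_0^T\!\int|u_t|\,d\mu_t\,dt$ and
\[
\Delta_u(z):=\min\Big\{1,\ \sup_{t\le T}\Big|z(t)-z(0)-\int_0^tu_\sigma(z(\sigma))\,d\sigma\Big|\Big\}.
\]
If $u$ is continuous with compact support, then $\Delta_u$ is continuous on $\Gamma$, and
\[
\int\Delta_u\,dP^\ve\le\int_0^T\!\!\int|b_t^\ve-u_t|\,d\mu_t^\ve\,dt\le\int_0^T\!\!\iint|b_t(\zeta)-u_t(z)|\,\eta_\ve(z-\zeta)\,dz\,d\mu_t(\zeta)\,dt.
\]
Letting $\ve\to0$ gives $\int\Delta_u\,dP\le\|b-u\|$. Since $P$ has marginals $\mu_t$, the function $\Delta_b$ is defined $P$-a.e.\ and $\int|\Delta_b-\Delta_u|\,dP\le\|b-u\|$. Hence $\int\Delta_b\,dP\le2\|b-u\|$. We can choose $u$ to make this arbitrarily small, so $\Delta_b=0$ for $P$-a.e.\ path.
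\end{proof}

\end{document}
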